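\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\FF}{\bm{F}_1\cdot\bm{F}_2}

\begin{document}

\title{Exact phase boundaries of a mixture of spin-1 and spin-2 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact phase boundaries for the zero-field mean-field model of a spin-1/spin-2 Bose-Einstein condensate mixture, whose phase diagram has been known from numerical minimization.
For eight phases we prove necessary and sufficient conditions for global minimality, in closed form, on full-dimensional regions of the space of the five spin-dependent couplings.
These include the phase in which the two spin vectors are tilted and the three phases of $^{87}$Rb at arbitrary population ratio.
A transition previously described as continuous is shown to be of first order.
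We also find a new phase, in which a polar spin-1 condensate coexists with a partially magnetized spin-2 condensate.
\end{abstract}

\maketitle

\section{Introduction}

Superfluids with internal degrees of freedom can order in several inequivalent ways.
For a Bose-Einstein condensate (BEC) of spin-1 or spin-2 atoms, the mean-field ground states at zero magnetic field are known exactly.
They are ferromagnetic or polar for spin 1~\cite{Ho,Ohmi}, and ferromagnetic, nematic, or cyclic for spin 2~\cite{Koashi,Ciobanu}, as in $d$-wave pairing~\cite{Mermin}.
When two such condensates are mixed, each order parameter can deform the other.
The resulting phases have been studied extensively for two spin-1 species~\cite{Xu,Xu2,Shi}.

A spin-1/spin-2 mixture has been realized with $^{87}$Rb, and two experiments have measured its inter-spin scattering lengths~\cite{Eto,Gomez}.
Irikura \textit{et al.}~\cite{Irikura} showed that five spin-dependent couplings describe this system, and minimized the energy stochastically on seven planes in the coupling space.
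They found many phases, one of them with tilted spin vectors, and derived linear stability conditions for the fully polarized states.
For a 1:1 mixture of $^{87}$Rb they obtained a polar spin-1 state with a biaxial nematic spin-2 state.
Le, Le, and Saito~\cite{Le} calculated the Bogoliubov spectrum of this state.
They also followed the $^{87}$Rb ground state numerically as the populations vary, and found that a large system separates into domains.
Neither a numerical search nor a stability analysis excludes a distant state of lower energy, however, and we show below that such states do occur.

In this paper we solve the global minimization problem on several five-dimensional regions of couplings.
The main tool is a set of three inequalities that limit how much magnetization is compatible with a given overlap of the two nematic tensors.
With them, the energy measured from a candidate state becomes a sum of nonnegative terms.
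We obtain the exact domain of the polar/biaxial-nematic phase for a broad class of intra-spin couplings.
We also obtain complete phase diagrams in two regions, one containing the tilted phase and the other containing $^{87}$Rb.
The analysis corrects the order of one transition and adds a phase to the classification of Ref.~\cite{Irikura}.

Section~\ref{s:form} recasts the energy in tensor form and states the inequalities.
Section~\ref{s:gs} derives the ground states, and Sec.~\ref{s:conc} summarizes them and states what remains open.
The longer proofs are in the Appendices.

\section{Formulation of the Problem}
\label{s:form}

We use the zero-temperature, zero-field model of Ref.~\cite{Irikura}, in which the spin states do not depend on position.
Its spin-dependent energy is
\begin{equation}
E=\frac12\left(c_1^{(1)}\bm F_1^2+c_1^{(2)}\bm F_2^2+c_2^{(2)}|A_0|^2\right)+c_1^{(12)}\FF+c_2^{(12)}P_1 .
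\end{equation}
Here $\bm F_f$ is the mean spin of a spin-$f$ atom, $A_0$ is the spin-2 singlet amplitude, and $P_1$ is the weight of total spin 1 in the product of the two spin states.
The coefficients $c_n^{(f)}$ and $c_n^{(12)}$ are the coupling constants $g_n^{(f)}$ and $g_n^{(12)}$ multiplied by $\int\rho_f^2$ and $\int\rho_1\rho_2$, respectively, where $\rho_f$ is the density.
A ground state always means a global minimum of $E$.

In the standard Cartesian representation~\cite{Mermin,Ueda,Kawaguchi}, the spin-1 state is a unit vector $\bm a\in\mathbb C^3$.
The spin-2 state is a complex symmetric traceless matrix $Q$ with $|Q|=1$.
For matrices, $|\cdot|$ is the Frobenius norm, and a bar denotes complex conjugation.
We define real symmetric tensors $T_f$ by
\begin{equation}
\bar a_ka_l=(T_1)_{kl}+\frac i2\epsilon_{klp}F_{1p},\qquad
R_{kl}\equiv(\bar QQ)_{kl}=(T_2)_{kl}+\frac i4\epsilon_{klp}F_{2p},
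\end{equation}
and write
\begin{equation}
N_f=T_f-\tfrac13\openone,\quad T=\tr T_1T_2,\quad m=|\bm F_1|,\quad F=|\bm F_2|,\quad s=|\tr Q^2|=\sqrt5\,|A_0| .
\end{equation}
These quantities obey (Appendix~\ref{a:id})
\begin{gather}
\tfrac53P_1=|Q\bm a|^2=T-\tfrac14\FF,\qquad |Q\bar{\bm a}|^2=T+\tfrac14\FF, \label{Qa}\\
|N_1|^2=\tfrac23-\tfrac12m^2,\qquad 6|N_2|^2=s^2+\tfrac14F^2\le1 . \label{norm}
\end{gather}

We abbreviate the couplings as
\begin{equation}
\alpha=c_1^{(1)},\quad \beta=c_1^{(2)},\quad \gamma=c_2^{(2)},\quad \kappa=\tfrac35c_2^{(12)},\quad j=\left|c_1^{(12)}-\tfrac{3}{20}c_2^{(12)}\right|,
\end{equation}
and set $B=\beta/2-\gamma/40$ and $G=3\gamma/5$.
By Eq.~(\ref{Qa}), the inter-spin energy is $(c_1^{(12)}-\kappa/4)\FF+\kappa T$.
The map $\bm a\to\bar{\bm a}$ reverses $\bm F_1$ and preserves $T$.
The phase diagram is therefore exactly symmetric under a change of sign of $c_1^{(12)}-\kappa/4$ at fixed $\kappa$, and it suffices to study
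\begin{align}
E&=\frac\alpha2m^2+\frac\beta2F^2+\frac\gamma{10}s^2-j\FF+\kappa T \nonumber\\
&=\frac\alpha2m^2+BF^2+G|N_2|^2-j\FF+\kappa T . \label{E}
\end{align}

We choose the axes and the phase so that $\bm a=\cos\phi\,\bm e_x+i\sin\phi\,\bm e_y$ with $0\le\phi\le\pi/4$.
Then $\bm F_1=m\bm e_z$ and $T_1=\mathrm{diag}(1+n,1-n,0)/2$, where $n=\sqrt{1-m^2}$.
Orthonormal components of $Q$ are
\begin{equation}
z_u=\frac{Q_{xx}-Q_{yy}}{\sqrt2},\quad z_v=\sqrt2Q_{xy},\quad z_w=\sqrt{\tfrac32}Q_{zz},\quad z_+=\sqrt2Q_{xz},\quad z_-=\sqrt2Q_{yz}.
\end{equation}
In these components, $T$ and the $z$ component $F_z$ of $\bm F_2$ are
\begin{align}
T&=\frac{|z_u|^2+|z_v|^2}2+\frac{|z_w|^2}6-\frac n{\sqrt3}\mathrm{Re}\,\bar z_uz_w+\frac{1+n}4|z_+|^2+\frac{1-n}4|z_-|^2, \label{T}\\
F_z&=4\,\mathrm{Im}\,\bar z_uz_v+2\,\mathrm{Im}\,\bar z_+z_- . \label{Fz}
\end{align}

Two families of states will be needed.
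The first is the collinear family $(z_u,z_v,z_w,z_+,z_-)=(u,iv,w,0,0)$, with real $u,v,w$ and $u^2+v^2+w^2=1$.
It has $\bm F_2=4uv\,\bm e_z$ and
\begin{equation}
E=\frac\alpha2m^2+8\beta u^2v^2+\frac\gamma{10}(1-2v^2)^2-4jmuv+\kappa\left(\frac12-\frac{w^2}3-\frac{nuw}{\sqrt3}\right). \label{col}
\end{equation}
The second has $m=0$ and, in the basis quantized along the director $\bm e_x$, the spin-2 state
\begin{equation}
\bm\zeta=\left(\tfrac12\sqrt{1+\theta},\,0,\,i\sqrt{\tfrac{1-\theta}2},\,0,\,\tfrac12\sqrt{1+\theta}\right),\qquad -1\le\theta\le1 . \label{efam}
\end{equation}
This family has $F=0$, $N_2=-\theta N_1/2$, and $E=G\theta^2/6+\kappa(1-\theta)/3$.

Following Ref.~\cite{Irikura}, we name a phase by its spin-1 and spin-2 states: F (ferromagnetic), P (polar), U (uniaxial nematic), or B (biaxial nematic).
The states PB and PU are Eq.~(\ref{efam}) with $\theta=1$ and $\theta=-1$, and the intermediate state e has $|\theta|<1$.
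The states FF and FU are the collinear states with $m=1$ and with $u=v=1/\sqrt2$ and $w=1$, respectively.
In the PF state, $m=0$ and $\bm F_2=2\bm e_x$.
The energies are
\begin{equation}
E_{\rm PB}=\frac\gamma{10},\quad E_{\rm PU}=\frac\gamma{10}+\frac{2\kappa}3,\quad E_{\rm PF}=2\beta,\quad
E_{\rm FU}=\frac\alpha2+\frac\gamma{10}+\frac\kappa6,\quad E_{\rm FF}=\frac\alpha2+2\beta-2j+\frac\kappa2 .
\end{equation}

Our results rest on three inequalities, proved in Appendix~\ref{a:ineq}.
For all states and all $0\le r\le1$,
\begin{align}
I_r&\equiv T-\frac r4\FF-\frac{1-r^2}8m^2\ge0, \label{I1}\\
I'_r&\equiv\frac23-T-\frac r{36}\FF-\frac{9-r^2}{72}m^2\ge0, \label{I2}\\
|Q\bar{\bm a}|&\le|Q\bm a|+d,\qquad d\equiv\sqrt{\frac{F^2}6+\frac{1-s^2}3}. \label{I3}
\end{align}
For $r<1$, equality in Eq.~(\ref{I1}) requires $m=0$.

\section{Exact ground states of a spin-1/spin-2 mixture}
\label{s:gs}

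Table~\ref{t:sum} lists the exact conditions derived in this section.

\begin{table}[h]
\begin{tabular}{l|l|l}
State & Assumptions & Necessary and sufficient condition\\ \hline
PB & $\kappa>0$ and Eq.~(\ref{ab}) & Eq.~(\ref{PB})\\
PU & $\kappa<0$, $\gamma\ge0$, $B\ge0$, $j\le K'_2$ & Eq.~(\ref{PU})\\
e & $\kappa\ne0$ & Eq.~(\ref{e})\\
FF & $\kappa>0$, $\alpha\le0$, $\beta_*<0$ & $4j\ge\kappa$\\
PF & $\kappa>0$, $\alpha\le0$, $\beta_*<0$ & $16j^2\le\kappa(\kappa+4\alpha)$\\
b (tilted) & $\kappa>0$, $\beta_*\le\alpha/4<0$ & $\kappa(\kappa+4\alpha)<16j^2<\kappa^2$\\
FU & Eq.~(\ref{wedge}) & Eq.~(\ref{FU})\\
a (collinear, $0<m<1$) & Eq.~(\ref{wedge}) & neither Eq.~(\ref{PB}) nor Eq.~(\ref{FU}) holds
\end{tabular}
\caption{Exact ground-state conditions. Here $\beta_*=\max(\beta,2B)$ and $K_2'=\beta-\gamma/15+|\kappa|/36$.}
\label{t:sum}
\end{table}

\subsection{The PB and PU phases}

We begin with $\kappa>0$, and define $K_1=\alpha+\kappa/4$ and $K_2=\beta-\gamma/5+\kappa/4$.
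\emph{Suppose that}
\begin{equation}
\text{(a)}\ \ \gamma\ge0,\ \ \alpha\le\beta-\gamma/5,\qquad\text{or}\qquad\text{(b)}\ \ \gamma<0,\ \ \alpha\le0,\ \ \beta\ge-\gamma/10 . \label{ab}
\end{equation}
\emph{Then PB is a ground state if and only if}
\begin{equation}
B\ge0,\qquad \kappa\ge G,\qquad K_1\ge0,\qquad K_1K_2\ge j^2 . \label{PB}
\end{equation}
In the original variables, the last condition is bounded by a hyperbola,
\begin{equation}
\tfrac3{20}c_2^{(12)}\left(\alpha+\beta-\tfrac\gamma5+2c_1^{(12)}\right)\ge\left(c_1^{(12)}\right)^2-\alpha\left(\beta-\tfrac\gamma5\right).
\end{equation}

Necessity holds without Eq.~(\ref{ab}).
Comparison with PF gives $B\ge0$, and comparison with the family (\ref{efam}) gives $\kappa\ge G$.
Putting $(u,w)=\sqrt{1-v^2}\,(1,\sqrt3)/2$ in Eq.~(\ref{col}) gives, to second order in $m$ and $F_z\simeq2v$,
\begin{equation}
E-E_{\rm PB}\simeq\tfrac12K_1m^2+\tfrac12K_2F_z^2-jmF_z . \label{quad}
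\end{equation}
This form must be nonnegative, which gives the other two conditions.
The linear stability of PB was analyzed in Ref.~\cite{Le}; the substance of our result is that these few conditions exclude every competing state.

To prove this, assume Eq.~(\ref{PB}), so that $K_2=2B+(\kappa-G)/4\ge0$.
Let $r=j/K_2$, or $r=0$ if $K_2=0$, in which case $j=0$.
Then $K_1-rj\ge0$ and $r^2K_2\le K_1$.
In case (a) we have $K_1\le K_2$, and hence $r\le1$.
Using Eq.~(\ref{norm}) and $\tr N_1N_2=T-1/3$, we find the identity
\begin{equation}
E-E_{\rm PB}=\tfrac12(K_1-rj)m^2+B|\bm F_2-r\bm F_1|^2+G\left|N_2+\tfrac12N_1\right|^2+(\kappa-G)I_r , \label{sosa}
\end{equation}
in which every term is nonnegative.

In case (b) we have $G<0$, and a different decomposition is needed.
Let $\Gamma=-\gamma/5$.
Since $\alpha\le0$ and $\beta\ge\Gamma/2$, the bound $r^2K_2\le K_1$ implies $r<1$ and
\begin{equation}
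\kappa\ge\frac{4r^2(\beta+\Gamma)}{1-r^2}\ge\frac{6\Gamma r^2}{1-r^2}\equiv\kappa_0 . \label{k0}
\end{equation}
Equation~(\ref{Qa}) now gives the identity
\begin{align}
E-E_{\rm PB}&=\tfrac12(K_1-rj)m^2+\tfrac12\left(\beta-\tfrac\Gamma2\right)|\bm F_2-r\bm F_1|^2+(\kappa-\kappa_0)I_r+\frac{3\Gamma}{1-r^2}J_r , \label{sosb}\\
J_r&\equiv\tfrac12(1-r^2)d^2+r(1+r)|Q\bm a|^2-r(1-r)|Q\bar{\bm a}|^2 . \nonumber
\end{align}
By Eq.~(\ref{I3}), $J_r\ge\frac12[2r|Q\bm a|-(1-r)d]^2\ge0$.
This completes the proof.

Some restriction such as Eq.~(\ref{ab}) is unavoidable.
Take $\gamma=0$ and $0<\beta<\alpha\le4\beta$, and let $\bm b=\sin\phi\,\bm e_x+i\cos\phi\,\bm e_y$.
The state $Q\propto\bm b\bm b^T+n\bm e_z\bm e_z^T$ has $Q\bm a=0$ and $F_z=2m/(1+n^2)$.
Choosing $n$ so that $F_z/m=\sqrt{\alpha/\beta}$ gives $E=(\kappa/4+\sqrt{\alpha\beta}-j)mF_z$.
This falls below $E_{\rm PB}=0$ at a value of $j$ strictly smaller than $\sqrt{K_1K_2}$.

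The PU phase is treated in the same way.
For $\kappa<0$, let $K_1'=\alpha+|\kappa|/4$ and $K_2'=2B+(|\kappa|-G)/36$.
\emph{If $\gamma\ge0$, $B\ge0$, and $j\le K_2'$, then PU is a ground state if and only if}
\begin{equation}
|\kappa|\ge G,\qquad K_1'\ge0,\qquad K_1'K_2'\ge j^2 . \label{PU}
\end{equation}
Necessity follows from the family (\ref{efam}) and from $(u,w)=\sqrt{1-v^2}\,(\sqrt3,-1)/2$, which yields Eq.~(\ref{quad}) for $E-E_{\rm PU}$ with primed coefficients.
Sufficiency follows, with $r=j/K_2'$ (or $r=0$ if $K_2'=0$), from
\begin{equation}
E-E_{\rm PU}=\tfrac12(K_1'-rj)m^2+B|\bm F_2-r\bm F_1|^2+G\left|N_2-\tfrac12N_1\right|^2+(|\kappa|-G)I_r' .
\end{equation}

\subsection{The e phase and a new polar phase}

The e phase can be located without any assumption on the intra-spin couplings.
\emph{For $\kappa\neq0$, an e state is a ground state if and only if}
\begin{equation}
|\kappa|<G,\qquad B\ge0,\qquad K_e\equiv\alpha+\frac{\kappa^2}{4G}\ge0,\qquad 2BK_e\ge j^2 , \label{e}
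\end{equation}
\emph{and then $\theta=\kappa/G$.}

The first condition and the value of $\theta$ are required for an interior minimum along the family (\ref{efam}).
Completing the square in Eq.~(\ref{E}) gives
\begin{equation}
E-E_e=\tfrac12K_em^2+BF^2-j\FF+G\left|N_2+\tfrac\theta2N_1\right|^2 , \label{sose}
\end{equation}
with $E_e=\kappa/3-\kappa^2/(6G)$.
This proves sufficiency.

For necessity, we show that the last term can be made to vanish for all small $m$ and $F_z$, with $\bm F_2\parallel\bm e_z$.
Let $Q$ have diagonal entries $p$, $q$, $-p-q$, with $Q_{xy}=t$ and $z_\pm=0$.
The nonzero independent entries of $R$ are
\begin{equation}
R_{xx}=|p|^2+|t|^2,\quad R_{yy}=|q|^2+|t|^2,\quad R_{zz}=|p+q|^2,\quad R_{xy}=\bar pt+q\bar t .
\end{equation}
In the e state, $t=0$, $|p|^2=(1-\theta)/3$, and $|q|^2=|p+q|^2=(2+\theta)/6$.
For $|\theta|<1$ these lengths form a nondegenerate triangle, so they can be varied independently.
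For $\theta\ne0$ we have $|p|\ne|q|$, so the real-linear map $t\mapsto\bar pt+q\bar t$ is invertible.
By the implicit function theorem, every nearby $R$ of this block form is attained.
The quadratic form $K_em^2/2+BF_z^2-jmF_z$ must therefore be nonnegative, which gives the rest of Eq.~(\ref{e}).

The same argument determines the order of the transition at $2BK_e=j^2>0$.
On the e side, Eq.~(\ref{sose}) forces $m=0$.
On the other side, $\epsilon=j^2/(2B)-K_e$ is positive, and
\begin{equation}
E-E_e=-\frac\epsilon2m^2+B\left|\bm F_2-\frac j{2B}\bm F_1\right|^2+G\left|N_2+\tfrac\theta2N_1\right|^2 .
\end{equation}
Both squares can be made zero at some $m=m_0>0$ that is independent of $\epsilon$ for small $\epsilon$.
Every ground state then has $m\ge m_0$.
\emph{The magnetization therefore jumps at this boundary}, although the numerical data of Ref.~\cite{Irikura} were interpreted as showing a rapid but continuous change.

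A further phase appears when $B<0$ and $\beta>0$, a range not sampled in Ref.~\cite{Irikura}.
Redefine $\theta=\kappa/(12\beta)$.
\emph{Suppose that}
\begin{equation}
0<\beta<\frac\gamma{20},\qquad -\frac12<\theta<1,\qquad\theta\ne0,\qquad\alpha+\frac{\kappa^2}{48\beta}>0 . \label{PDc}
\end{equation}
\emph{Then, for all sufficiently small $j$, the ground state is unique up to symmetry. It has $m=0$ and}
\begin{equation}
\bm\zeta=\left(\sqrt{\tfrac{1+2\theta}3},\,0,\,0,\,\sqrt{\tfrac{2(1-\theta)}3},\,0\right) \label{PD}
\end{equation}
\emph{in the basis quantized along the spin-1 director.}
The proof is in Appendix~\ref{a:PD}, and the phase occupies an open set of couplings.

We call this phase PD, because the threefold symmetric spinor (\ref{PD}) has the same form as in the d phase of Ref.~\cite{Irikura}.
There, the spin-1 partner is fully polarized.
Here it is unmagnetized, and its nematic order alone induces a spin-2 magnetization $F=|\kappa|/(6\beta)$ along the director, with a spontaneously chosen sign.

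\subsection{The tilted phase}

We next take both condensates to be ferromagnetic, $\alpha\le0$ and $\beta_*\equiv\max(\beta,2B)<0$, and let $\kappa>0$.
\emph{Then FF is a ground state if and only if $4j\ge\kappa$, and PF is a ground state if and only if $16j^2\le\kappa(\kappa+4\alpha)$.
If also $\beta_*\le\alpha/4$, every ground state between these boundaries has $\bm F_1\times\bm F_2\neq0$.}

For $\gamma\ge0$ we use $s^2\ge0$, and for $\gamma<0$ we use $s^2\le1-F^2/4$.
In either case,
\begin{equation}
E\ge2\beta+\frac{\beta_*}2(F^2-4)+\frac\alpha2m^2-j\FF+\kappa T . \label{fb}
\end{equation}
The last two terms equal $\kappa|Q\bm a|^2+(\kappa/4-j)\FF$.
For $4j\ge\kappa$, FF minimizes each term and attains the bound.
If instead $16j^2\le\kappa(\kappa+4\alpha)$, then $r=4j/\kappa\le1$ and
\begin{equation}
E-E_{\rm PF}\ge\frac12\left(\alpha+\frac\kappa4-\frac{4j^2}\kappa\right)m^2+\kappa I_r\ge0 .
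\end{equation}
For the converses, take a fully polarized spin-2 state at angle $\chi$ from $\bm e_z$ in the $xz$ plane.
Its energy is
\begin{equation}
E=2\beta+\frac\alpha2m^2-2jm\cos\chi+\frac\kappa4\left[2-(1+n)\sin^2\chi\right].
\end{equation}
Expansion about $(m,\chi)=(1,0)$ shows that FF is unstable for $4j<\kappa$.
Expansion about $(0,\pi/2)$ shows that PF is unstable for $16j^2>\kappa(\kappa+4\alpha)$.

Now let the couplings lie between the two boundaries, and consider any state with $\bm F_1\times\bm F_2=0$.
Equation~(\ref{Qa}) gives $T\ge mF/4$, so Eq.~(\ref{fb}) implies
\begin{equation}
E\ge2\beta+\frac{\beta_*}2(F^2-4)+\frac\alpha2m^2+\left(\frac\kappa4-j\right)mF .
\end{equation}
The right-hand side is concave in $m$ and in $F$ separately, so it is minimized at a corner of $[0,1]\times[0,2]$.
The corners with $F=2$ give $E_{\rm PF}$ and $E_{\rm FF}$.
Those with $F=0$ give at least $E_{\rm PF}$ when $\beta_*\le\alpha/4$.
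Neither PF nor FF is a ground state here, so no collinear state is.

The half-space $c_2^{(12)}>0$ is thus completely divided among three phases, and the tilted phase occupies exactly
\begin{equation}
0<c_1^{(12)}<\tfrac3{10}c_2^{(12)},\qquad 3c_2^{(12)}\left(c_1^{(1)}+2c_1^{(12)}\right)<20\left(c_1^{(12)}\right)^2 .
\end{equation}
The boundaries do not depend on the spin-2 couplings.
This result covers the case $(\alpha,\beta,\gamma)=(-0.46,-1.1,1.5)$ computed in Ref.~\cite{Irikura}.

\subsection{A nematic spin-2 condensate and $^{87}$Rb}

Tilting can also be excluded on large regions.
Appendix~\ref{a:col} proves the following.
\emph{If $\beta\ge0$, $\gamma\le0$, and either $\kappa<0$ or $\kappa>12j$, then every ground state is collinear.
Moreover, each ground state has the same $m$ as a ground state in the family (\ref{col}).}

We use this reduction to obtain the complete phase diagram in the region
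\begin{equation}
\beta>0,\qquad -10\beta\le\gamma\le0,\qquad\kappa>12j , \label{wedge}
\end{equation}
with $\alpha$ arbitrary.
The last inequality is equivalent to $c_2^{(12)}/10<c_1^{(12)}<c_2^{(12)}/5$.
\emph{In this region, PB is a ground state if and only if $K_1K_2\ge j^2$, and FU is a ground state if and only if}
\begin{equation}
\alpha<0,\qquad \kappa\left(\kappa-\tfrac65\gamma\right)\left(1+\frac\kappa{2\alpha}\right)\ge36j^2 . \label{FU}
\end{equation}
\emph{Otherwise every ground state is collinear with $0<m<1$ (the a phase), and $m$ is continuous at both boundaries.}

For $\alpha\le0$, the statement on PB is Eq.~(\ref{PB}).
For $\alpha>0$, the condition $K_1K_2\ge j^2$ holds automatically, and PB is a ground state because $\kappa T\ge j\FF$.

For FU, Eq.~(\ref{col}) gives, again with $\Gamma=-\gamma/5$,
\begin{equation}
E-E_{\rm FU}=-\frac\alpha2n^2+\frac\kappa3(u^2+v^2)-\frac\kappa{\sqrt3}nuw-4jmuv+2\Gamma v^2(1-v^2)+8\beta u^2v^2 .
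\end{equation}
The part quadratic in $(n,u,v)$ is nonnegative precisely when Eq.~(\ref{FU}) holds, which proves necessity.
Conversely, we use $m\le1$, drop the $\beta$ term, and minimize over $n$ without constraint.
This yields
\begin{gather}
E-E_{\rm FU}\ge A(v^2)u^2+C(v^2)v^2-4j|uv|+\frac{\kappa^2u^4}{6|\alpha|},\\
A(V)=\frac\kappa3-\frac{\kappa^2(1-V)}{6|\alpha|},\qquad C(V)=\frac\kappa3+2\Gamma(1-V). \nonumber
\end{gather}
The product $A(V)C(V)$ is concave.
It is at least $4j^2$ at $V=0$ by Eq.~(\ref{FU}), and it equals $\kappa^2/9>4j^2$ at $V=1$.
Hence $E\ge E_{\rm FU}$, with equality only for $u=v=n=0$.

Every state with $m=0$ has $E\ge E_{\rm PB}$.
Every state with $m=1$ has $E\ge E_{\rm FU}$, because then $\kappa T-jF_z=\kappa/6+\langle\kappa\hat F_z^2/12-j\hat F_z\rangle\ge\kappa/6$, where $\hat{\bm F}$ is the spin-2 operator.
Between the two phases, therefore, $0<m<1$.

On the FU boundary, all ground states have $m=1$, as just shown.
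On the PB boundary, $\alpha<0$, so $r<1$ and $I_r$ has a strictly positive coefficient in Eq.~(\ref{sosa}) or Eq.~(\ref{sosb}).
All ground states there have $m=0$.
A limit of ground states is a ground state, so $m$ is continuous at both boundaries.

We now apply this result to $^{87}$Rb with a common density profile and population ratio $\eta=\rho_2/\rho_1$.
The values used in Ref.~\cite{Irikura}, based on Ref.~\cite{Eto}, scale as
\begin{equation}
\alpha=-0.46,\quad\beta=1.1\eta^2,\quad\gamma=-0.05\eta^2,\quad\kappa=2.88\eta,\quad j=0.11\eta .
\end{equation}
Equation~(\ref{wedge}) holds for every $\eta>0$.
The FU and PB conditions become
\begin{equation}
2.88\,(2.88+0.06\eta)(1-3.13\eta)\ge0.436,\qquad (0.72\eta-0.46)(1.11\eta+0.72)\ge0.0121\eta .
\end{equation}
The ground state is FU for $\eta\le0.30$, PB for $\eta\ge0.65$, and the a state in between.
The corresponding spin-1 fractions are $0.77$ and $0.61$, in agreement with the numerical values $0.77$ and $0.6$ of Ref.~\cite{Le}.

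The later experiment~\cite{Gomez} gave $g_1^{(12)}/g_1^{(1)}=-1.27(15)$ and $g_2^{(12)}/g_1^{(1)}=-6.4(6)$.
With the same $\alpha$, $\beta$, and $\gamma$, the central values give $\kappa=1.77\eta$ and $j=0.143\eta$.
These still satisfy Eq.~(\ref{wedge}), and the thresholds move to $\eta=0.40$ and $1.07$.
Whatever the spin-2 couplings, $K_1\ge0$ requires $\eta\ge1.04(10)$ for PB.
The 1:1 mixture thus lies just outside the PB phase for the central values, and the present error bars do not settle its phase.

Finally, we allow spatial variation in a large uniform system.
Assume a ferromagnetic spin-1 gas, a nematic spin-2 gas, and $0\le g_1^{(12)}\le3g_2^{(12)}/10$, as in $^{87}$Rb.
Let $g_0^{(f)}$ and $g_0^{(12)}$ be the spin-independent couplings of Ref.~\cite{Irikura}, and suppose that $g_1^*=g_0^{(1)}+g_1^{(1)}$ and $g_2^*=g_0^{(2)}+g_2^{(2)}/5$ are positive.
\emph{Complete separation minimizes the bulk energy if and only if $g_0^{(12)}\ge\sqrt{g_1^*g_2^*}$.}

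Indeed, by Eq.~(\ref{Qa}) the spin-dependent inter-spin energy is nonnegative at every point.
Under the stated condition, the energy density is therefore at least $(\sqrt{g_1^*}\rho_1+\sqrt{g_2^*}\rho_2)^2/2$.
The integral of this bound is least when the bracket is constant, and pure domains at equal pressure attain that value up to surface terms.
Conversely, the spin-1 chemical potential of the separated state is $\sqrt{g_1^*g_2^*}\,\rho_2$, while a polar atom dissolves in a biaxial nematic domain at the cost $g_0^{(12)}\rho_2$.

Reference~\cite{Le} met the same combination of couplings in comparing the separated state with the uniform PB state.
For its two parameter sets, $g_0^{(12)}$ corresponds to $97.41$ and $97.76$ Bohr radii, against a threshold of $97.32$.
The separated state found there numerically is thus optimal among all configurations.

\section{Conclusions}
\label{s:conc}

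We have obtained the exact ground-state conditions in Table~\ref{t:sum} for the mean-field model of a spin-1/spin-2 mixture.
They give the full domain of the e phase for $\kappa\ne0$, and that of the PB phase under Eq.~(\ref{ab}).
They also give complete phase diagrams for two ferromagnetic condensates with $\kappa>0$ and $\beta_*\le\alpha/4$, and for a region that contains $^{87}$Rb at all population ratios.
The transition from e to the magnetized states is of first order, and the PD phase must be added to the known classification.

We have not solved the whole five-dimensional diagram.
In particular, the boundaries of the FF$'$, c, and d phases of Ref.~\cite{Irikura}, and those of the tilted phase for $\beta>0$, are still known only numerically.
For PD we have proved existence on an open set but have not found the critical value of $j$.
A natural next step is to include a magnetic field, whose quadratic Zeeman term couples linearly to the tensors $T_f$ used here.

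\appendix

\section{Tensor identities}
\label{a:id}

The map $\bm a\otimes Q\mapsto Q\bm a$ is rotation covariant and takes values in the spin-1 space.
By Schur's lemma, $|Q\bm a|^2$ is proportional to $P_1$.
For $|1,0\rangle|2,0\rangle$ these quantities are $2/3$ and $2/5$, which fixes the constant.
Writing $|Q\bm a|^2=\bar a_kR_{kl}a_l$ gives the rest of Eq.~(\ref{Qa}).
The formula for $|N_1|$ follows from the diagonal form of $T_1$.

A traceless $3\times3$ matrix satisfies $\tr M^4=(\tr M^2)^2/2$.
For $M=Q+t\bar Q$, the coefficient of $t^2$ gives the familiar relation among quartic invariants,
\begin{equation}
4\,\tr R\bar R+2\,\tr R^2=2+s^2 .
\end{equation}
Since $\tr R^2=|T_2|^2+F^2/8$ and $\tr R\bar R=|T_2|^2-F^2/8$, we obtain
\begin{equation}
6|N_2|^2=s^2+F^2/4,\qquad 1-2\,\tr R\bar R=d^2 . \label{dR}
\end{equation}
Writing $Q=X+iY$ with real $X$ and $Y$, we have $T_2=X^2+Y^2$.
Hence $|T_2|\le|X^2|+|Y^2|=(|X|^2+|Y|^2)/\sqrt2=1/\sqrt2$, which is $6|N_2|^2\le1$.

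\section{Proof of the three inequalities}
\label{a:ineq}

At fixed $m$, the quantities $I_r$ and $I'_r$ are Hermitian forms in the components of $Q$.
By Eqs.~(\ref{T}) and (\ref{Fz}), each splits into an even block $(z_u,z_v,z_w)$ and an odd block $(z_+,z_-)$.
The phases of the off-diagonal entries can be absorbed into the components.

For $8I_r$, let $\delta=(1-r^2)m^2$, so that $n^2+r^2m^2=1-\delta$.
The odd block has eigenvalues $2-\delta\pm2\sqrt{1-\delta}\ge0$.
The even block is
\begin{equation}
\begin{pmatrix}4-\delta&4rm&4n/\sqrt3\\4rm&4-\delta&0\\4n/\sqrt3&0&4/3-\delta\end{pmatrix}.
\end{equation}
Its last two diagonal entries are positive, and their Schur complement is
\begin{equation}
4-\delta-\frac{16r^2m^2}{4-\delta}-\frac{16n^2}{4-3\delta}\ge4-\delta-\frac{16(1-\delta)}{4-3\delta}=\frac{3\delta^2}{4-3\delta}.
\end{equation}
Both blocks are nonnegative, and they are positive definite for $\delta>0$.
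This proves Eq.~(\ref{I1}) and its equality condition.

For $I_r'$, the odd block is at least $2/3-(1+n)/4-m/36-m^2/8\ge1/6-1/36>0$, since $n\le1-m^2/2$.
Now let $\delta=(9-r^2)m^2/12$.
The even block of $6I_r'$ has diagonal $(1-\delta,1-\delta,3-\delta)$, with $uv$ entry $rm/3$ and $uw$ entry $\sqrt3n$.
Its Schur complement is
\begin{equation}
1-\delta-\frac{r^2m^2}{9(1-\delta)}-\frac{3n^2}{3-\delta}
=\frac{\delta m^2}{(1-\delta)(3-\delta)}\left[\frac{(1-\delta)(9-r^2)}{12}-\frac{2r^2}9\right].
\end{equation}
Since $1-\delta\ge(3+r^2)/12$, the bracket is at least $(1-r^2)(27+r^2)/144\ge0$.
This proves Eq.~(\ref{I2}).

To prove Eq.~(\ref{I3}), let $S=\sqrt R$, so that $|Q\bm a|=|S\bm a|$ and $|Q\bar{\bm a}|=|\bar S\bm a|$.
The matrix $S-\bar S$ is Hermitian and antisymmetric.
Its eigenvalues are therefore $0$ and $\pm d_0$, with $d_0^2=\frac12\tr(S-\bar S)^2=1-\tr S\bar S$.
Thus $|Q\bar{\bm a}|\le|Q\bm a|+d_0$, and by Eq.~(\ref{dR}) it suffices to show that
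\begin{equation}
\Delta\equiv\tr S\bar S-2\,\tr R\bar R\ge0 .
\end{equation}

The Takagi factorization of a complex symmetric matrix~\cite{Horn} gives $Q=\sum_k\sigma_k\bar{\bm u}_k\bar{\bm u}_k^T$.
Here the $\bm u_k$ are orthonormal, $\sigma_1\ge\sigma_2\ge\sigma_3\ge0$, and $\sum_k\sigma_k^2=1$.
The matrix $M_{kl}=|\bm u_k^T\bm u_l|^2$ is symmetric, its rows sum to one, and
\begin{equation}
\Delta=\sum_{kl}M_{kl}\,\sigma_k\sigma_l(1-2\sigma_k\sigma_l).
\end{equation}
The condition $\tr Q=0$ implies $\sigma_1\sqrt{M_{11}}\le\sigma_2\sqrt{M_{22}}+\sigma_3\sqrt{M_{33}}$.
The Cauchy-Schwarz inequality then gives
\begin{equation}
L\equiv(\sigma_2+\sigma_3)(\sigma_2M_{22}+\sigma_3M_{33})-\sigma_1^2M_{11}\ge0 .
\end{equation}

Let $\nu=\sigma_1^2-(\sigma_2-\sigma_3)^2\ge0$.
The combination $\Delta-\nu L$ is linear in $M$.
It vanishes at $M=\openone$, by Heron's identity $1-2\sum_k\sigma_k^4=\nu[(\sigma_2+\sigma_3)^2-\sigma_1^2]$.
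Eliminating the diagonal entries of $M$, we thus obtain $\Delta-\nu L=\sum_{k<l}C_{kl}M_{kl}$, where $C_{kl}$ is the value of $\Delta-\nu L$ at the permutation matrix exchanging $k$ and $l$.
With $D=\sigma_1-\sigma_2$,
\begin{align}
C_{23}&=2\sigma_2\sigma_3(1+\sigma_1^2-2\sigma_2\sigma_3)\ge0,\\
C_{12}&=\sigma_2\left[2\sigma_1(D^2+\sigma_3^2)-\sigma_3D(\sigma_1+\sigma_2)-\sigma_3^3\right]\nonumber\\
&\ge\sigma_2\left[2\sigma_1(D^2-D\sigma_3+\sigma_3^2)-\sigma_3^3\right]\ge\sigma_2\sigma_3^2\left(\tfrac32\sigma_1-\sigma_3\right)\ge0 .
\end{align}
This estimate uses only that $\sigma_1$ is the largest singular value, so exchanging the indices 2 and 3 gives $C_{13}\ge0$.
Hence $\Delta\ge\nu L\ge0$.

\section{Reduction to collinear states}
\label{a:col}

Assume $\beta\ge0$, $\gamma\le0$, and either $\kappa<0$ or $\kappa>12j$.
Let $(\bm a,Q_0)$ be a ground state.
If $m=0$, it is trivially collinear.
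Its energy is then at least $E_{\rm PB}$ for $\kappa>0$ and at least $E_{\rm PU}$ for $\kappa<0$, and both of these states belong to the family (\ref{col}).
We therefore fix $\bm a$ with $m>0$.

Choose the phase of $Q_0$ so that $\tr Q_0^2=s_0\ge0$.
Any $Q=X+iY$ satisfies $s^2\ge2s_0(1-2|Y|^2)-s_0^2$, with equality at $Q_0$.
Since $\gamma\le0$, the energy is bounded above by a constant plus
\begin{equation}
\tilde E=\frac\beta2F^2-jmF_z+\kappa T+\tau|Y|^2,\qquad\tau=-\tfrac25\gamma s_0\ge0,
\end{equation}
with equality at $Q_0$.
Hence $Q_0$ minimizes $\tilde E$, and every minimizer of $\tilde E$ gives a ground state.

For $0\le h\le jm$, consider the real quadratic form $H_h=\kappa T-hF_z+\tau|Y|^2$.
It splits into four blocks.
The first acts on $(X_u,X_w,Y_v)$, which is the family (\ref{col}), and has the matrix
\begin{equation}
H^{(1)}=\begin{pmatrix}\kappa/2&-\kappa n/\sqrt{12}&-2h\\-\kappa n/\sqrt{12}&\kappa/6&0\\-2h&0&\kappa/2+\tau\end{pmatrix}.
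\end{equation}
The second acts on $(Y_u,Y_w,X_v)$.
It has the opposite sign of $h$, and $\tau$ is added to its first two diagonal entries instead of the third.
The two odd blocks act on $z_\pm$.
They have diagonals $(\kappa(1\mp n)/4,\ \kappa(1\pm n)/4+\tau)$ and off-diagonal entries of modulus $h$.
We claim that the lowest eigenvalue of $H^{(1)}$ is no larger than that of the second block, and strictly smaller than those of the odd blocks.

Suppose that $H^{(1)}-\lambda$ is positive definite, and put $A=\kappa/2-\lambda$ and $D=\kappa^2n^2/(2\kappa-12\lambda)\ge0$.
Then $A>D$ and $(A-D)(A+\tau)>4h^2$.
The corresponding condition for the second block is $(A+\tau-D')A>4h^2$, where $D'\le D$.
It holds because $(A+\tau-D)A\ge(A-D)(A+\tau)$.
This proves the first part of the claim.

For $\kappa<0$, the $(X_u,Y_v)$ submatrix of $H^{(1)}$ has strictly smaller diagonal entries than either odd block, because $n<1$.
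Its off-diagonal entry is at least as large in modulus, so the second part follows.

For $\kappa>12j$, rescale to $\kappa=1$, so that $h<m/12$.
Comparing determinants shows that the lower odd block is the one with $\tau$ added to $(1+n)/4$.
Its lowest eigenvalue $\lambda$ satisfies $\lambda\le(1-n)/4$ and
\begin{equation}
h^2=\left(\frac{1-n}4-\lambda\right)\left(\frac{1+n}4+\tau-\lambda\right). \label{odd}
\end{equation}
If $n=0$, then $\lambda\ge1/4-h>1/6$.
If $n>0$ and $\lambda\ge1/6$, the $(X_u,X_w)$ submatrix of $H^{(1)}-\lambda$ is not positive semidefinite.
In both cases $H^{(1)}$ has an eigenvalue below $\lambda$.

In the remaining case, $y=1-4\lambda>1/3$.
Let $h_0^2=(y^2-n^2)/16$, which is the right-hand side of Eq.~(\ref{odd}) at $\tau=0$.
From $h_0^2\le h^2<m^2/144$ we obtain $9y^2<1+8n^2$ and $y<1$.
With $A$ and $D$ as above,
\begin{equation}
(A-D)A-4h_0^2=\frac{(1-y)(9y^2-1-8n^2)}{16(3y-1)}<0 .
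\end{equation}
We multiply by $(A+\tau)/A$.
This factor is at most $1+\tau/[(1+n)/4-\lambda]$, so Eq.~(\ref{odd}) gives $(A-D)(A+\tau)<4h^2$.
Thus $\det(H^{(1)}-\lambda)<0$, and the claim is proved.

Finally, consider the values $f$ of $F_z$ on the normalized lowest eigenvectors of $H^{(1)}$.
They form an interval that depends upper semicontinuously on $h$.
This interval contains $0$ at $h=0$ and consists of nonnegative numbers for $h>0$.
By the intermediate value theorem, some $h\in[0,jm]$ and some such eigenvector satisfy $h+\beta f=jm$.
For this choice,
\begin{equation}
\tilde E=H_h+\frac\beta2|\bm F_2-f\bm e_z|^2-\frac\beta2f^2 .
\end{equation}
The chosen eigenvector minimizes both variable terms, and so it gives a ground state in the family (\ref{col}).
It follows that $Q_0$ also lies in the lowest eigenspace of $H_h$.
Hence $Q_0$ has $z_\pm=0$, and its spin vector is parallel to $\bm e_z$.

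\section{The PD ground state}
\label{a:PD}

With $\theta=\kappa/(12\beta)$, Eq.~(\ref{norm}) gives
\begin{equation}
E-E_{\rm PD}=\frac12\left(\alpha+\frac{\kappa^2}{48\beta}\right)m^2+12\beta\left|N_2+\tfrac\theta2N_1\right|^2+\left(\frac\gamma{10}-2\beta\right)s^2-j\FF , \label{sosPD}
\end{equation}
where $E_{\rm PD}=\kappa/3-\kappa^2/(72\beta)$.
Under Eq.~(\ref{PDc}), the first three coefficients are positive.
Let $N_0$ be the value of $-\theta N_1/2$ at $m=0$, and define $\varepsilon=|N_2-N_0|+s$.
We quantize along $\bm e_x$ and use
\begin{equation}
(N_2)_{kl}=\tfrac13\delta_{kl}-\tfrac1{12}\langle\hat F_k\hat F_l+\hat F_l\hat F_k\rangle .
\end{equation}

We first find all states with $\varepsilon=0$.
Such a state has $F^2=4\theta^2$ and $\langle\hat F_x^2\rangle=2+2\theta$.
It minimizes $s^2=6|N_2|^2-F^2/4$, so it is an eigenvector of $\theta(\hat F_x^2-2)-\bm F_2\cdot\hat{\bm F}/2$.
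The eigenvalue equals the expectation value, which is zero.
After a rotation about $\bm e_x$, we may write $\bm F_2=2\theta(k_x,k_y,0)$ with $k_x^2+k_y^2=1$.
Then
\begin{equation}
(\hat F_x^2-2-k_x\hat F_x-k_y\hat F_y)\bm\zeta=0 .
\end{equation}
The first two rows are
\begin{equation}
2(1-k_x)\zeta_2=k_y\zeta_1,\qquad k_y\zeta_2+(1+k_x)\zeta_1+\sqrt{3/2}\,k_y\zeta_0=0 .
\end{equation}
If $k_y\neq0$, they give $\zeta_2=-\zeta_0/\sqrt6$, and the last two rows likewise give $\zeta_{-2}=-\zeta_0/\sqrt6$.
This implies $\langle\hat F_x^2\rangle=1$, or $\theta=-1/2$, which is excluded.
Hence $k_x=\pm1$, and only the sublevels $(2,-1)$ or $(-2,1)$ are occupied.
Their weights are fixed by $\bm F_2$, so the state is Eq.~(\ref{PD}) up to symmetry.

We next bound the component $F_\perp$ of $\bm F_2$ perpendicular to $\bm e_x$.
Near Eq.~(\ref{PD}), write $\zeta_2=p$ and $\zeta_{-1}=q$, which we make positive by a rotation about $\bm e_x$ and a change of phase.
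The singlet amplitude and the two non-axial complex components of $N_2$ are of order $\varepsilon$.
To first order in $(\zeta_1,\zeta_0,\zeta_{-2})$, they are proportional to
\begin{equation}
p\zeta_{-2}-q\zeta_1,\qquad \sqrt6\,p\zeta_0+3q\bar\zeta_1,\qquad 6p\zeta_1-6q\zeta_{-2}-\sqrt6\,q\bar\zeta_0 .
\end{equation}
If all three vanish, then $(2p^2-q^2)\zeta_1=0$.
At Eq.~(\ref{PD}) we have $2p^2-q^2=2\theta\ne0$ and $p>0$, so this real-linear map is invertible.
Therefore $\zeta_1$, $\zeta_0$, $\zeta_{-2}$, and with them $F_\perp$, are $O(\varepsilon)$ near the zeros of $\varepsilon$.
Elsewhere $\varepsilon$ is bounded below by compactness.
Thus $F_\perp\le C\varepsilon$ for all states, with $C$ locally uniform in $\theta$.

Since $\bm F_1\perp\bm e_x$ and $-\theta N_1/2=N_0+O(m^2)$, we conclude that
\begin{equation}
|\FF|\le mF_\perp\le C'\left(m^2+\left|N_2+\tfrac\theta2N_1\right|^2+s^2\right).
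\end{equation}
For sufficiently small $j$, the right-hand side of Eq.~(\ref{sosPD}) is therefore nonnegative, and it vanishes only for $m=\varepsilon=0$.

\end{document}
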